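\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mm}{\mathbf{m}}

\begin{document}

\title{Menshov Correction for Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Let $X=\{X_n\}$ be a matrix of nodes, whose $n$th row $X_n$ is a set of $n$ points of $[-1,1]$. For a continuous $f$, let $L_nf$ be the polynomial of degree less than $n$ which agrees with $f$ on $X_n$. It has been known since Faber \cite{Fa} that no choice of nodes makes $L_nf$ converge uniformly for all $f$. Gr\"unwald \cite{Gr} and Marcinkiewicz \cite{Ma} showed that for the Chebyshev nodes the sequence may diverge at every point. Erd\H{o}s and V\'ertesi \cite{EV} showed that for any matrix it may diverge almost everywhere.

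For Fourier series there is a classical remedy. By the correction theorem of Menshov \cite{Me}, every measurable function can be changed on a set of arbitrarily small measure so that its Fourier series converges uniformly. The later developments are surveyed in \cite{Ol}. The corresponding notion for interpolation is the following.

\begin{defn}
A matrix $X$ \emph{admits correction} if for every $f\in C[-1,1]$ and $\epsilon>0$ there is a $g\in C[-1,1]$ such that $g=f$ outside a set of measure less than $\epsilon$, and $L_ng\to g$ uniformly on $[-1,1]$.
\end{defn}

By Luzin's theorem one may equally well start with a measurable $f$.

The question whether Menshov's theorem has such an analogue is raised by Novikov in \cite{N1,N2}. He proved that arbitrarily close to the Legendre matrix \cite{N1}, and to any Jacobi matrix \cite{N2}, there is a matrix for which correction is possible, with uniform convergence on inner segments of $(-1,1)$. As far as we know these are the strongest results to date, and they do not apply to the classical matrices themselves.

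We shall see that the answer is positive for the Chebyshev and Legendre nodes and for almost all Jacobi nodes, but not for every matrix. It is not determined by the size of the Lebesgue constants. What matters is the way in which different rows share their nodes.

\subsection{}
We begin with the Chebyshev nodes, each of which recurs in infinitely many rows.

\begin{thm}\label{T1}
The matrix $X_n=\{\cos\frac{(2j-1)\pi}{2n}\}_{j=1}^n$ admits correction. Moreover, let $W\subset[-1,1]$ be any relatively open set containing the points $\cos\pi r$, $r\in\QQ$. Then for every $f\in C[-1,1]$ and $\epsilon>0$ there is a continuous $g$ such that
\begin{equation}\label{goal}
g=f\ \text{ outside } W,\qquad \max|g-f|<\epsilon,\qquad L_ng\to g\ \text{ uniformly}.
\end{equation}
The same holds for the nodes $\{\cos\frac{j\pi}{n-1}\}_{j=0}^{n-1}$. It also holds for trigonometric interpolation on $\RR/\ZZ$ at the points $j/(2n+1)$, with $W$ any open set containing the rationals.
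\end{thm}

Thus one set $W$, of arbitrarily small measure, serves all functions at once. This is more than is true for Fourier series, where the set must depend on the function.

\subsection{}
At the opposite extreme are matrices whose rows hardly meet. For these nothing need be assumed about the position of the nodes.

\begin{thm}\label{T2}
Suppose that only finitely many points belong to more than one row of $X$. Then $X$ admits correction. Moreover, \eqref{goal} can be achieved for any relatively open set $W$ containing all the nodes.
\end{thm}

Every matrix satisfies this hypothesis after an arbitrarily small shift of its nodes. So Theorem \ref{T2} contains the results quoted above, now with convergence on the whole segment. It also covers unperturbed classical matrices.

\begin{cor}
The matrix of zeros of the Jacobi polynomials $P_n^{(\alpha,\beta)}$, $\alpha,\beta>-1$, admits correction in each of the following cases:
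\begin{enumerate}
\item $\alpha$ is transcendental over $\QQ(\beta)$;
\item $\alpha=\beta$ is transcendental;
\item $\alpha=\beta=0$ (the Legendre nodes).
\end{enumerate}
\end{cor}

The last case, and nothing else in this paper, relies on Deng's recent proof \cite{De} of a conjecture of Stieltjes. For each $\beta$ the corollary leaves out only countably many $\alpha$. We have not been able to decide whether every Jacobi matrix admits correction.

\subsection{}
Some hypothesis on common nodes is needed, even if the Lebesgue constants have the smallest possible order.

\begin{thm}\label{T3}
There is a matrix with Lebesgue constants $O(\log n)$ such that every continuous $g$ with $\sup_n\max|L_ng|<\infty$ satisfies
\begin{equation}\label{dini}
|g(x)-g(x')|\le \frac{C(g)}{\log(2/|x-x'|)},\qquad x,x'\in[-\tfrac12,\tfrac12].
\end{equation}
There is a continuous $f$ which differs from each such $g$ at almost every point of $[-\frac12,\frac12]$. In particular, this matrix does not admit correction.
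\end{thm}

For this matrix the Dini--Lipschitz test is therefore close to being a necessary condition for convergence.

\subsection{}
The other classical way to improve a Fourier series is a change of variable. The P\'al--Bohr theorem provides, for a continuous $f$, a homeomorphism $h$ such that the Fourier series of $f\circ h$ converges uniformly. This too has a counterpart for trigonometric interpolation, see Nurbekyan \cite{Nu}. Luzin asked whether in the P\'al--Bohr theorem $h$ can be absolutely continuous, and Kozma and Olevski\u{\i} \cite{KO2} proved that for real $f$ it can. For interpolation the answer is the opposite one.

\begin{thm}\label{T4}
For each of the three processes of Theorem \ref{T1} there is a real continuous $f$ such that for every homeomorphism $h$ of the segment (or of the circle)
\[
\sup_n|L_n(f\circ h)(x)|=\infty
\]
at almost every point $x$ where $h'(x)\neq0$.
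\end{thm}

So only a singular homeomorphism can produce convergence, even almost everywhere. Taking $h(x)=x$ one recovers the almost everywhere form of the Gr\"unwald--Marcinkiewicz theorem. The proof uses Szemer\'edi's theorem on arithmetic progressions.

Theorems \ref{T1}--\ref{T4} are proved in sections \ref{S3}--\ref{S6} respectively.

\section{Preliminaries}

\subsection{Notations}
We write $\TT=\RR/\ZZ$, and $\langle t\rangle$ for the distance from $t$ to the nearest integer. Lebesgue measure is $\mm$ and the uniform norm is $\|\cdot\|$. The letters $c,C$ stand for positive absolute constants. We correct real functions only; in the complex case one treats the real and imaginary parts with the same $W$.

For $F$ on $\TT$ put $\|F\|_A=\sum|\widehat F(k)|$. This norm is submultiplicative, and it does not change when $F(t)$ is replaced by $F(t-a)$ or by $F(Nt)$, $N=1,2,\dots$. The triangle function
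\[
\tau_\eta(t)=\max\{0,\,1-\langle t\rangle/\eta\},\qquad 0<\eta\le\tfrac12,
\]
has non-negative Fourier coefficients, so $\|\tau_\eta\|_A=1$.

Bernstein's inequality will be used in the form
\begin{equation}\label{bern}
|P'(x)|\le Cn\|P\|,\qquad |x|\le\tfrac78,\quad \deg P\le n .
\end{equation}

\subsection{Grids}\label{grids}
A \emph{grid} of order $q$ is a set $\Gamma=\{t_j=t_0+j/q\}\subset\TT$. Let $I_\Gamma F$ be the function which agrees with $F$ on $\Gamma$ and lies in the span of $e^{2\pi ikt}$, $|k|<q/2$, together with $\cos\pi q(t-t_0)$ if $q$ is even. Explicitly (see \cite[chap.~X]{Zy}),
\begin{equation}\label{kernel}
I_\Gamma F\Bigl(t_0+\frac uq\Bigr)=\frac{\sin\pi u}{q}\sum_j(-1)^jF(t_j)\,\kappa\Bigl(\frac{\pi(u-j)}q\Bigr).
\end{equation}
Here $j$ runs over any $q$ consecutive integers, $\kappa=1/\sin$ for odd $q$, and $\kappa=\cot$ for even $q$.

On $\Gamma$ every exponential coincides with a unimodular multiple of one of the spanning functions. Hence
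\begin{equation}\label{alias}
\|I_\Gamma F\|\le\|F\|_A,\qquad \|I_\Gamma F-F\|\le2\sum_{|k|\ge q/2}|\widehat F(k)| .
\end{equation}
For a sequence of grids $\Gamma_n$ we abbreviate $I_{\Gamma_n}$ to $I_n$.

All three processes of Theorem \ref{T1} are of this kind. The trigonometric one has $q=2n+1$, $t_0=0$. The two algebraic ones correspond to $q=2n$, $t_0=1/(4n)$ and to $q=2n-2$, $t_0=0$. In these two cases $I_n$ commutes with the reflection $t\mapsto-t$, and
\begin{equation}\label{cos}
I_nF(t)=L_nf(\cos2\pi t)\quad\text{for}\quad F(t)=f(\cos2\pi t).
\end{equation}

\subsection{From approximation to correction}
Fix an interpolation process, algebraic or trigonometric. Let $U$ be the set of continuous $g$ for which the interpolation polynomials converge to $g$ uniformly, and let $\|g\|_U$ be the supremum of their uniform norms. Then $U$ is a Banach space containing the polynomials, and $\|g\|\le\|g\|_U$.

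\begin{lem}\label{iterate}
Let $K$ be compact. Suppose that for every continuous $f$ with $\|f\|\le1$ there is a $g\in U$ with $\|g\|_U\le4$ and $|f-g|\le\frac12$ on $K$. Then for every continuous $f$ and $\epsilon>0$ there is a $g\in U$ with $g=f$ on $K$ and $\|g-f\|<\epsilon$.
\end{lem}

\begin{proof}
Choose a polynomial $p$ with $\delta:=\|f-p\|<\epsilon/9$. Apply the hypothesis to $f-p$, extend the error from $K$ without increasing its norm, and repeat. This gives $g_0,g_1,\dots\in U$ with $\|g_k\|_U\le4\delta2^{-k}$ and $\sum g_k=f-p$ on $K$. Put $g=p+\sum g_k$.
\end{proof}

\section{Chebyshev and Equidistant Nodes}\label{S3}

\subsection{Hiding from the early rows}
We use a sum of triangle functions, each multiplied by its own rapidly oscillating factor. This device comes from Olevski\u{\i}'s proof of Menshov's theorem \cite[\S1]{Ol}, see also \cite[Lemma 2.1]{KO1}. There the oscillation serves to separate the spectra of the summands. Here it is tuned so that each summand vanishes on all the rows which have not yet resolved the preceding ones.

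\begin{lem}\label{hide}
Let $\Gamma_n$ be grids consisting of rational points, with orders tending to infinity. Let $K\subset\TT$ be a compact set without rational points. Then for every $F\in C(\TT)$ with $\|F\|\le1$ there is a $G\in U$ with $\|G\|_U\le4$ and $|F-G|\le\frac12$ on $K$.
\end{lem}

\begin{proof}
The functions $\varphi_s(t)=\tau_{1/M}(t-s/M)$, $1\le s\le M$, form a partition of unity. Fix $M$ so large that $F_0:=\sum F(s/M)\varphi_s$ satisfies $\|F-F_0\|\le\frac12$. We shall take
\[
G=\sum_{s=1}^MG_s,\qquad G_s(t)=F(s/M)\,\varphi_s(t)\bigl(1-\tau_{\eta_s}(N_st)\bigr).
\]
Whatever the parameters $N_s$ and $\eta_s$ are,
\begin{equation}\label{Gs}
\|G_s\|_A\le2,\qquad \|G_1+\dots+G_s\|\le1 .
\end{equation}

The parameters are chosen by induction, together with numbers $0=n_1<n_2<\dots<n_M$. Suppose that $G_1,\dots,G_{s-1}$ are defined. By \eqref{alias} and \eqref{Gs} we may choose $n_s$ so that
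\begin{equation}\label{resolved}
\|I_n(G_1+\dots+G_{s-1})\|\le2\qquad\text{for all }n>n_s .
\end{equation}
Let $N_s$ be a common denominator of all the points of the grids $\Gamma_n$, $n\le n_s$, with $N_1=1$. Then
\begin{equation}\label{hidden}
G_s=0\ \text{ on }\Gamma_n\qquad\text{for all }n\le n_s .
\end{equation}
The compact set $N_sK$ does not contain $0$. So we may choose $\eta_s$ for which $\tau_{\eta_s}(N_st)$ vanishes on $K$.

Now $G=F_0$ on $K$, and $G\in U$ because $\|G\|_A<\infty$. Given $n$, let $s$ be the largest index with $n_s<n$. By \eqref{hidden},
\[
I_nG=I_n(G_1+\dots+G_{s-1})+I_nG_s .
\]
The first term has norm at most $2$ by \eqref{resolved}, and so has the second by \eqref{alias} and \eqref{Gs}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
In the trigonometric case combine Lemmas \ref{hide} and \ref{iterate}, with $K=\TT\setminus W$.

In the algebraic cases put $F(t)=f(\cos2\pi t)$ and $K=\{t:\cos2\pi t\notin W\}$. This set is compact and symmetric, and it has no rational points. The two lemmas give $G\in U$ with $G=F$ on $K$ and $\|G-F\|<\epsilon$. The even part of $G$ has the same properties. Write it as $g(\cos2\pi t)$ and use \eqref{cos}. \qed

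\begin{rem}
For the other three Jacobi matrices with $|\alpha|=|\beta|=\frac12$ one gets \eqref{goal} with uniform convergence on every inner segment. Indeed, let $x=\cos\theta$. Correct $f$ as above for the grids $\frac1{2n+2}\ZZ$, or for the grids $\frac1{2n+1}\ZZ$, and let $P=\sum b_k\cos k\theta$ be the $n$th interpolant of the corrected function. The Lagrange polynomials for the nodes $\cos\frac{j\pi}{n+1}$ and $\cos\frac{2j\pi}{2n+1}$, $1\le j\le n$, are respectively
\[
P-\Bigl(\frac{b_n}2+b_{n+1}x\Bigr)\frac{\sin(n+1)\theta}{\sin\theta},\qquad
P-\frac{b_n}2\,\frac{\sin(n+\frac12)\theta}{\sin\frac12\theta}.
\]
The top coefficients $b_n,b_{n+1}$ tend to zero, since $P$ converges uniformly. The remaining matrix is obtained by the reflection $x\mapsto-x$.
\end{rem}

\section{Rows with Few Common Nodes}\label{S4}

\subsection{Proof of Theorem \ref{T2}}
For arbitrary nodes the operators $L_n$ cannot be estimated. We therefore look directly for a convergent sequence of polynomials, and require that its limit agree with the $n$th term on the $n$th row. The existence of such a sequence follows by duality, much as in Bishop's proof of the Rudin--Carleson theorem \cite{Bi}.

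Let $Z$ be the finite set of repeated nodes. Put $K=[-1,1]\setminus W$, $X_n'=X_n\setminus Z$ and $X'=\bigcup X_n'$. The sets $K,Z,X_1',X_2',\dots$ are pairwise disjoint.

Let $\mathcal S$ be the Banach space of uniformly convergent sequences $\mathbf p=(p_n)$ of polynomials with $\deg p_n<n$ and $p_n=0$ on $Z$. Its norm is $\sup\|p_n\|$, and the limit of $\mathbf p$ is denoted by $p_\infty$. Define a bounded operator
\[
\Phi:\mathcal S\to C(K)\oplus c_0(X'),\qquad
\Phi\mathbf p=\Bigl(p_\infty|_K,\ \bigl((p_\infty-p_n)|_{X_n'}\bigr)_{n\ge1}\Bigr),
\]
where the direct sum has the maximum norm.

\begin{lem}\label{dual}
$\|\Phi^*\xi\|\ge\|\xi\|$ for every functional $\xi$ on $C(K)\oplus c_0(X')$.
\end{lem}

\begin{proof}
The functional is given by measures $\mu$ on $K$ and $\nu_n$ on $X_n'$, and $\|\xi\|=\|\mu\|+\sum\|\nu_n\|$. These measures live on disjoint sets. So $\lambda=\mu+\sum\nu_n$ has total variation $\|\xi\|$, and it has no mass on $Z$. Given $\delta>0$, there is therefore a polynomial $p$ vanishing on $Z$ with $\|p\|\le1$ and $\int p\,d\lambda>\|\xi\|-\delta$.

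For $N>\deg p$ let $p_n=0$ if $n\le N$ and $p_n=p$ if $n>N$. This sequence has norm at most $1$, and
\[
\xi(\Phi\mathbf p)=\int p\,d\lambda-\sum_{n>N}\int p\,d\nu_n\ge\|\xi\|-\delta-\sum_{n>N}\|\nu_n\| .
\]
Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

It follows that $\Phi$ maps the open unit ball onto a set containing the open unit ball \cite[Theorem 4.13]{Ru}. So if $\|f\|\le1$, there is a $\mathbf p$ of norm at most $2$ with $\Phi\mathbf p=(f|_K,0)$. Put $g=p_\infty$. Then $g=f$ on $K$. Also $g=p_n$ on $X_n'$, and both functions vanish on $Z$. Hence $L_ng=p_n$ for every $n$, so $g\in U$ and $\|g\|_U\le2$. Lemma \ref{iterate} now gives \eqref{goal}. The set of nodes is countable, so $W$ may have arbitrarily small measure. \qed

\subsection{Proof of the Corollary}
By \cite[(4.21.2)]{Sz},
\[
n!\,P_n^{(\alpha,\beta)}(1+2y)=\sum_{k=0}^n\binom nk\prod_{i=1}^k(n+\alpha+\beta+i)\prod_{i=k+1}^n(\alpha+i)\;y^k .
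\]
In case (1) the coefficients lie in the polynomial ring $\QQ(\beta)[\alpha]$. The prime $\alpha+n$ divides all of them except the leading one, which is congruent to $(\beta+1)\cdots(\beta+n)\ne0$. Its square does not divide the constant term. By Eisenstein's criterion $P_n^{(\alpha,\beta)}$ is irreducible over $\QQ(\alpha,\beta)$. Irreducible polynomials of different degrees have no common zero, so the rows are disjoint.

In case (2), $P_{2\nu}^{(\alpha,\alpha)}(x)$ and $P_{2\nu+1}^{(\alpha,\alpha)}(x)/x$ are constant multiples of $P_\nu^{(\alpha,-1/2)}(2x^2-1)$ and $P_\nu^{(\alpha,1/2)}(2x^2-1)$ \cite[Theorem 4.1]{Sz}. By case (1), a node other than $0$ could be shared only by the rows $2\nu$ and $2\nu+1$. But consecutive orthogonal polynomials have no common zero.

In case (3) we use \cite[Theorem 1.1]{De}: Legendre polynomials of distinct degrees have no common zero other than $0$.

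Thus Theorem \ref{T2} applies in all three cases. \qed

\section{A Matrix Which Does Not Admit Correction}\label{S5}

\subsection{Close pairs}
If two nodes of the $n$th row are at distance about $1/(n\log n)$, then a bound on $L_ng$ forces the values of $g$ there to differ by $O(1/\log n)$. We first show that many such pairs can be planted in one row at little cost.

\begin{lem}\label{pairs}
Let $n$ be sufficiently large, and let $y_s,y_s'$ be pairs of points of $[-\frac34,\frac34]$ with
\begin{equation}\label{paircond}
\frac1{2n\log n}\le|y_s-y_s'|\le\frac3{n\log n},\qquad |y_s-y_r|\ge n^{-1/2}\quad(r\ne s).
\end{equation}
Then there is a set $Y$ of $n$ points, containing all the pairs, such that
\[
\|P\|\le C\log n\cdot\max_Y|P|\qquad\text{whenever }\deg P<n .
\]
\end{lem}

\begin{proof}
Let $T_n$ be the Chebyshev polynomial. For each of its zeros $a$ let
\[
\ell_a(x)=\frac{T_n(x)}{T_n'(a)(x-a)} .
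\]
Recall that $\|\ell_a\|\le2$, $\sum_a|\ell_a|\le C\log n$ and $|T_n'(a)|=n/\sqrt{1-a^2}$. The last formula and \eqref{bern} give
\begin{equation}\label{tails}
|\ell_a(x)|\le\frac1{n|x-a|},\qquad |\ell_a'(x)|\le\frac C{|x-a|},
\end{equation}
the second for $|x|\le\frac78$ and $|x-a|\ge1/n$.

Let $a_s\le y_s<b_s$ be consecutive zeros of $T_n$. We obtain $Y$ from the set of all zeros by replacing each couple $a_s,b_s$ with $y_s,y_s'$. For large $n$ the resulting $n$ points are distinct. Let $\deg P<n$ and $|P|\le1$ on $Y$. Write
\[
P=P_0+\sum_sP_s,\qquad P_s=P(a_s)\ell_{a_s}+P(b_s)\ell_{b_s},
\]
where $P_0$ collects the zeros which were kept. Then $\|P_0\|\le C\log n$. Put
\[
v_s=\max\{|P(a_s)|,|P(b_s)|\},\qquad v=\max_sv_s,
\]
and introduce the seminorms
\[
[Q]_s=|Q(y_s)|+\frac{|Q(y_s)-Q(y_s')|}{n|y_s-y_s'|}.
\]

\emph{Step 1: $v_s\le C[P_s]_s$.} We omit the index $s$ from $a,b,y,y'$. We have $P_s=\omega\lambda$, where $\lambda$ is linear and
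\[
\omega(x)=\frac{T_n(x)}{n^2(x-a)(x-b)} .
\]
The polynomial $\omega$ is a combination of $\ell_a$ and $\ell_b$ with bounded coefficients. So $\|\omega\|\le C$, and $|\omega'|\le Cn$ on $[-\frac78,\frac78]$.

Next, let $x$ lie within $3/(n\log n)$ of $[a,b]$, and write $\arccos x=\arccos b+\pi u/n$. Then $-\frac12\le u\le\frac32$ and $|T_n(x)|=|\sin\pi u|\ge c|u(1-u)|$. Also $n|x-b|\le C|u|$ and $n|x-a|\le C|1-u|$. Hence $|\omega(x)|\ge c$.

Applying these bounds to $\lambda=P_s/\omega$ at $y$ and $y'$, we see that $|\lambda(y)|\le C[P_s]_s$ and that the slope of $\lambda$ is at most $Cn[P_s]_s$ in modulus. Thus $|\lambda|\le C[P_s]_s$ on $[a,b]$. Since $P=\omega\lambda$ at $a$ and $b$, the claim follows.

\emph{Step 2.} By \eqref{paircond} we have $[P]_s\le C\log n$, and by \eqref{bern} we have $[P_0]_s\le C\log n$. By \eqref{tails},
\[
\sum_{r\ne s}[P_r]_s\le Cv\sum_{r\neq s}\frac1{n|y_r-y_s|}\le Cv\,n^{-1/2}\log n .
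\]
Step 1 now gives $v\le C\log n+Cv\,n^{-1/2}\log n$, so $v\le C\log n$ for large $n$.

Finally, any $x\in[-1,1]$ lies within $n^{-1/2}$ of at most three of the $y_s$. Using $\|\ell_a\|\le2$ for these and \eqref{tails} for the others, we get $\sum_s|P_s(x)|\le Cv$.
\end{proof}

\subsection{The matrix}
Fix a large integer $m_1$ and put
\[
m_{k+1}=\lfloor4m_k/3\rfloor,\qquad d_k=2^{-m_k},\qquad N_k=\lceil2^{m_k}/m_k\rceil,\qquad
D_k=d_k\ZZ\cap[-\tfrac58,\tfrac58].
\]
For $y\in D_{k+1}$ let $\pi_k(y)$ be the point of $d_k\ZZ$ with $d_k\le y-\pi_k(y)<2d_k$. Note that $D_k\subset D_{k+1}$, and that $\pi_k(y)=y-d_k$ for $y\in D_k$.

To each $n$ with $N_k\le n<2N_k$ assign the pairs $y,\pi_k(y)$ for which $y\in D_{k+1}$ and $y/d_{k+1}\equiv n\pmod{N_k}$. They satisfy \eqref{paircond} if $m_1$ is large. Indeed, $d_k\,n\log n$ lies between $(1-o(1))\log2$ and $(2+o(1))\log2$, and different $y$'s are separated by
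\[
N_kd_{k+1}\ge2^{-m_k/3}/m_k\ge n^{-1/2}.
\]
Let $X_n$ be the set given by Lemma \ref{pairs}. The ranges $[N_k,2N_k)$ are disjoint, and for $n$ outside them we take the Chebyshev nodes. The Lebesgue constants of this matrix are $O(\log n)$.

Suppose that $g$ is continuous and $\|L_ng\|\le B$ for all $n$. Every pair $y,\pi_k(y)$ lies in a row with $n<2N_k$. So \eqref{bern}, applied to $L_ng$, gives
\begin{equation}\label{link}
|g(y)-g(\pi_k(y))|\le CBN_kd_k\le CB/m_k,\qquad y\in D_{k+1}.
\end{equation}

Let $x,x'\in[-\frac12,\frac12]$ and $d_{k+1}<|x-x'|\le d_k$. By continuity it is enough to consider points which belong to some $D_l$, $l>k$. Apply $\pi_{l-1},\dots,\pi_k$ in turn to both points. Each moves by less than $4d_k$ in total, and they arrive at points of $D_k$ at distance at most $9d_k$. These are joined by at most nine steps $y\mapsto y-d_k=\pi_k(y)$. By \eqref{link},
\[
|g(x)-g(x')|\le CB\sum_{i\ge k}\frac1{m_i}\le\frac{CB}{m_k}\le\frac{CB}{\log(2/|x-x'|)} .
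\]
For $|x-x'|>d_1$ the estimate \eqref{dini} is trivial, so it is proved.

\subsection{The function}
Let $\lambda_k=2^{8^k}$, $h_k=1/(2\lambda_k)$ and $f(x)=\sum_{k\ge1}4^{-k}\cos2\pi\lambda_kx$. The terms after the $k$th have period $h_k$, so uniformly in $x$
\[
f(x+h_k)-f(x)=-2\cdot4^{-k}\cos2\pi\lambda_kx+o(4^{-k}).
\]
Suppose that $f=g$ on a set $E\subset[-\frac12,\frac12]$ of positive measure. As $k\to\infty$ we have $\mm(E\setminus(E-h_k))\to0$, while the part of $E$ where $|\cos2\pi\lambda_kx|\ge\frac12$ has measure tending to $\frac23\mm E$. So for all large $k$ there are $x,x+h_k\in E$ with $|g(x+h_k)-g(x)|\ge\frac12\,4^{-k}$. But \eqref{dini} bounds this difference by $O(8^{-k})$. This contradiction completes the proof of Theorem \ref{T3}. \qed

\section{Change of Variable}\label{S6}

Throughout this section $\Gamma_n$ is a sequence of grids whose orders include all large odd numbers, or all large even numbers.

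The plan is as follows. Boundedness of $I_nG$ restricts the values of $G$ on any long run of consecutive nodes. By Szemer\'edi's theorem every dense family of short arcs contains such a run. This leaves so few possibilities for $f\circ h$ that the freedom in choosing $h$ cannot make up for them.

\subsection{A local test}
For an integer $r\ge2$ put
\[
w_j=(-1)^j\Bigl(\frac1{\frac12-j}-\frac1{r+\frac12-j}\Bigr).
\]
These numbers are non-zero, and $|w_j|\ge1/j$ for $1\le j\le r$. Also $|w_j|=r/|(\frac12-j)(r+\frac12-j)|$. Hence
\begin{equation}\label{w}
\sum_{j=-r}^{2r}|w_j|\ge\log r,\qquad\sum_{j\notin[-r,2r]}|w_j|\le C .
\end{equation}
For a grid $\{t_j=t_0+j/q\}$ let $V_j$ be the arc $t_j+q^{-1}[\frac19,\frac89]$.

\begin{lem}\label{test}
Let $\Gamma=\{t_j\}$ have order $q\ge8r$, and let $|G|\le B$ on $\TT$. Suppose that $|I_\Gamma G|\le B$ at some point of $V_0$ and at some point of $V_r$. Then
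\[
\Bigl|\sum_{j=-r}^{2r}w_jG(t_j)\Bigr|\le CB .
\]
\end{lem}

\begin{proof}
Use \eqref{kernel} with a fixed set of $q$ consecutive integers $j$ from $[-q/2,q/2]$. At both points $|\sin\pi u|\ge c$ and $|u-j|\le3q/4$, so that
\[
\frac\pi q\,\kappa\Bigl(\frac{\pi(u-j)}q\Bigr)=\frac1{u-j}+O\Bigl(\frac1q\Bigr).
\]
Therefore $|\sum(-1)^jG(t_j)/(u-j)|\le CB$ at both points. Replacing the two values of $u$ by $\frac12$ and $r+\frac12$ changes the sums by at most $CB$. Subtract one sum from the other and discard the tail by \eqref{w}.
\end{proof}

\subsection{Runs of nodes in dense sets}
Divide $\TT$ into $R$ equal arcs $\Delta_i$, $i\in\ZZ/R\ZZ$, which we call \emph{cells}. We say that a family $A$ of cells \emph{carries an $r$-test} if one of the grids $\Gamma_n=\{t_j\}$, of order at least $8r$ and suitably numbered, has two properties:
\begin{enumerate}
\item the nodes $t_j$, $-r\le j\le2r$, lie in different cells of $A$;
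\item each of the arcs $V_0$ and $V_r$ contains a cell of $A$.
\end{enumerate}

\begin{lem}\label{runs}
Given $\gamma>0$ and $r$, if $R$ is sufficiently large then every family of at least $\gamma R$ cells carries an $r$-test.
\end{lem}

\begin{proof}
By Szemer\'edi's theorem \cite{Sze} there is a $D$ such that any subset of $D$ consecutive integers with at least $\gamma D/2$ elements contains an arithmetic progression of $6r+1$ terms. For $1\le d\le D$ let $Q_d$ be the set of orders $q$ of our grids for which
\begin{equation}\label{Qd}
\Bigl|\frac1q-\frac{2d}R\Bigr|\le\frac1{16rR}.
\end{equation}
Then $|Q_d|\to\infty$ as $R\to\infty$, and $q\ge R/(3D)$ on $Q_d$. For each $q\in Q_d$ fix one of our grids of that order and a node $a_q$ of it. Call a cell \emph{$d$-bad} if none of these grids has a node within $1/(8R)$ of its centre.

\emph{Step 1: there are $o(R)$ $d$-bad cells.} If $t$ is within $1/(16R)$ of the centre of such a cell, then
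\begin{equation}\label{miss}
\langle q(t-a_q)\rangle>\frac q{16R}\ge\frac1{48D}\qquad\text{for all }q\in Q_d .
\end{equation}
Let $\psi$ be a Fej\'er kernel, of degree $\nu=\nu(D)$, which is at most $\frac12$ where $\langle t\rangle>1/(48D)$. Put $\psi_q(t)=\psi(q(t-a_q))-1$. The functions $\psi_q$ and $\psi_{q'}$ are orthogonal unless $q'/q=k/k'$ with $1\le k,k'\le\nu$. Therefore
\[
\Bigl\|\sum_{q\in Q_d}\psi_q\Bigr\|_{L^2}^2\le\nu^2|Q_d|\,\|\psi\|_{L^2}^2 .
\]
Where \eqref{miss} holds, the sum is at most $-|Q_d|/2$. So \eqref{miss} holds on a set of measure $o(1)$. Each $d$-bad cell contributes $1/(8R)$ to this measure, and the claim follows.

\emph{Step 2.} Remove from the given family the cells which are $d$-bad for some $d\le D$. For large $R$ at least $\gamma R/2$ cells remain. By averaging, some block of $D$ consecutive cells contains at least $\gamma D/2$ of them. Among these there is a progression
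\[
\Delta_{i+kd},\qquad-2r\le k\le4r,\quad1\le d\le D .
\]
Since $\Delta_i$ is not $d$-bad, some grid of order $q\in Q_d$ has a node $t_0$ within $1/(8R)$ of its centre. For large $R$ we have $q\ge8r$. By \eqref{Qd}, the node $t_j$ is within $1/(4R)$ of the centre of $\Delta_{i+2jd}$ for $-r\le j\le2r$. This gives property (1).

For $j=0$ and $j=r$ the cell $\Delta_{i+(2j+1)d}$ lies between $t_j$ and $t_{j+1}$. Its distance from each of them is at least
\[
\frac dR-\frac1{2R}-\frac1{4R}\ge\frac d{4R}>\frac1{9q}.
\]
This gives property (2).
\end{proof}

\subsection{Counting}
We need a version of the Sauer--Shelah lemma for large alphabets, which goes back to Natarajan \cite{Na}; see also \cite{HL}. Let $\mathcal V\subset\{1,\dots,p\}^S$, with $S$ finite. A \emph{box} consists of a set $A\subset S$, possibly empty, and a two-element set of values for each coordinate in $A$. It is \emph{shattered} by $\mathcal V$ if each of the $2^{|A|}$ ways to choose one value per coordinate is realized by an element of $\mathcal V$.

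\begin{lem}\label{sauer}
A non-empty family $\mathcal V$ shatters at least $|\mathcal V|$ boxes.
\end{lem}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. Split $\mathcal V$ into classes according to the value of one coordinate. A box in the other coordinates which is shattered by exactly $b\ge1$ classes gives rise to $1+\binom b2\ge b$ boxes shattered by $\mathcal V$. Summing over these boxes and applying the induction hypothesis to the classes gives the result.
\end{proof}

\subsection{The main proposition}

\begin{prop}\label{main}
There is a real $f\in C[0,1]$ with $f(0)=f(1)=0$ which has the following property. Let $J\subset\TT$ be an arc, let $H:J\to[0,1]$ be continuous and strictly monotone, and let $G$ be a bounded function on $\TT$ equal to $f\circ H$ on $J$. Then $\sup_n|I_nG(t)|=\infty$ for almost every $t\in J$ with $H'(t)\ne0$.
\end{prop}

\begin{proof}
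We work in the Banach space of real continuous functions on $[0,1]$ vanishing at both ends. For a positive integer $B$, call $f$ \emph{$B$-tame} if there are $J,H,G$ as in the statement, with $|G|\le B$, and a set $E\subset J$ such that
\[
\mm E\ge1/B,\qquad |H'|\ge1/B\ \text{ and }\ \sup_n|I_nG|\le B\quad\text{on }E .
\]
A function without the required property is $B$-tame for some $B$. By Baire's theorem it suffices to show that for each $B$ the $B$-tame functions form a nowhere dense set.

Fix $B$, a function $f_0$ and $\rho>0$. Put $p=2^{3+112B^3}$. Then choose $r$ large in terms of $B$ and $\rho$, and finally a large integer $M$. We use the division of $\TT$ into $R=12BM$ cells.

\emph{Step 1: perturbations.} For $1\le i\le M$ let $\Pi_i$ be the closed interval concentric with $[\frac{i-1}M,\frac iM]$ and of length $(1-\frac1{2B^2})/M$. For $z\in\{1,\dots,p\}^M$ define $f_z$ by
\[
f_z=f_0(i/M)+\frac{\rho z_i}{2p}\quad\text{on }\Pi_i,\qquad f_z(0)=f_z(1)=0,
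\]
and linearly on the remaining intervals. For large $M$ we have $\|f_z-f_0\|<\rho$. It is enough to find a $z$ such that no $B$-tame function lies within $\rho/(8p)$ of $f_z$.

Assume the contrary. For each $z$ fix such a tame function $f$, together with its $J,H,G,E$.

\emph{Step 2: types.} Since $H$ is monotone and $|H'|\ge1/B$ on $E$, for any interval $\Pi$ we have
\[
\mm(E\cap H^{-1}\Pi)\le B\,\mm\Pi .
\]
So each of the sets $E_i=E\cap H^{-1}\Pi_i$ has measure at most $B/M$, and together they have measure at least $1/(2B)$. It follows that $\mm E_i\ge1/(4BM)$ for at least
\[
k:=\lceil M/(4B^2)\rceil
\]
indices $i$.

At most two cells meet the arc $H^{-1}\Pi_i$ without being contained in it, and $2/R<1/(4BM)$. So for each such $i$ there is a cell which is contained in $H^{-1}\Pi_i$ and meets $E$. Choose one cell for each of $k$ such indices. We obtain a set $S$ of $k$ cells and an injection $\sigma:S\to\{1,\dots,M\}$ such that
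\begin{equation}\label{type}
H(\Delta)\subset\Pi_{\sigma(\Delta)},\qquad\Delta\cap E\ne\emptyset\qquad(\Delta\in S).
\end{equation}
Call $(S,\sigma)$ the \emph{type} of $z$.

The map $\sigma$ is monotone along $J$. So once $S$ and $\sigma(S)$ are known, there are at most $2k\le2^M$ possibilities for it. The number of types is therefore at most
\[
2^{R+2M}\le2^{14BM}\le2^{56B^3k}.
\]

\emph{Step 3: a large box.} Fix a type $(S,\sigma)$ shared by at least $p^M2^{-56B^3k}$ vectors $z$. Let $\mathcal V$ consist of the restrictions $(z_{\sigma(\Delta)})_{\Delta\in S}$ of these vectors. Then
\[
|\mathcal V|\ge p^k2^{-56B^3k}>2^kp^{k/2},
\]
by the choice of $p$. There are at most $2^kp^{k/2}$ boxes with $|A|\le k/4$. By Lemma \ref{sauer}, $\mathcal V$ shatters a box whose set $A\subset S$ satisfies
\[
|A|>\frac k4\ge\frac R{192B^3}.
\]

\emph{Step 4: contradiction.} By Lemma \ref{runs}, for large $M$ the family $A$ carries an $r$-test. Let $t_j$, $-r\le j\le2r$, be its nodes, and let $i(j)$ be the image under $\sigma$ of the cell containing $t_j$. These cells are distinct and the box is shattered. So there are two vectors $z,z'$ of our type such that, for every $j$, the integer $z_{i(j)}-z'_{i(j)}$ is non-zero and has the sign of $w_j$.

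Let $G,G'$ be the functions attached to $z,z'$. By \eqref{type} and property (2) of a test, both satisfy the hypotheses of Lemma \ref{test}. Hence
\[
\sum_{j=-r}^{2r}w_j\bigl(G(t_j)-G'(t_j)\bigr)\le CB .
\]
On the other hand, \eqref{type} shows that $G(t_j)$ is within $\rho/(8p)$ of the value of $f_z$ on $\Pi_{i(j)}$, and similarly for $G'$. Thus
\[
\Bigl|G(t_j)-G'(t_j)-\frac\rho{2p}\bigl(z_{i(j)}-z'_{i(j)}\bigr)\Bigr|\le\frac\rho{4p}.
\]
By \eqref{w} the same sum is at least $\frac\rho{4p}\log r$. This is impossible if $r$ was chosen large enough.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
The three sequences of grids in section \ref{grids} satisfy the standing assumption of this section. Let $f$ be given by Proposition \ref{main}.

In the trigonometric case regard $f$ as a function on $\TT$. Given a homeomorphism $h$, take $G=f\circ h$ and $J=\TT\setminus h^{-1}(0)$, and let $H$ be $h$ viewed as a map of $J$ onto $(0,1)$.

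In the algebraic cases the required function is $x\mapsto f(\frac{1+x}2)$. Given a homeomorphism $h$ of $[-1,1]$, take
\[
H(t)=\tfrac12\bigl(1+h(\cos2\pi t)\bigr),\qquad G=f\circ H,\qquad J=(0,\tfrac12).
\]
The map $t\mapsto\cos2\pi t$ is a diffeomorphism of $J$ onto $(-1,1)$, so the assertion follows from Proposition \ref{main} and \eqref{cos}. \qed

\begin{thebibliography}{99}

\bibitem{Bi} E. Bishop, \emph{A general Rudin--Carleson theorem}, Proc. Amer. Math. Soc. 13 (1962), 140--143.

\bibitem{De} Z. Deng, \emph{A proof of the common root conjecture for Legendre polynomials}, preprint (2026), arXiv:2609.22330.

\bibitem{EV} P. Erd\H{o}s and P. V\'ertesi, \emph{On the almost everywhere divergence of Lagrange interpolatory polynomials for arbitrary system of nodes}, Acta Math. Acad. Sci. Hungar. 36 (1980), 71--89.

\bibitem{Fa} G. Faber, \emph{\"Uber die interpolatorische Darstellung stetiger Funktionen}, Jahresber. Deutsch. Math.-Verein. 23 (1914), 192--210.

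\bibitem{Gr} G. Gr\"unwald, \emph{\"Uber Divergenzerscheinungen der Lagrangeschen Interpolationspolynome stetiger Funktionen}, Ann. of Math. 37 (1936), 908--918.

\bibitem{HL} D. Haussler and P. M. Long, \emph{A generalization of Sauer's lemma}, J. Combin. Theory Ser. A 71 (1995), 219--240.

\bibitem{KO1} G. Kozma and A. Olevski\u{\i}, \emph{Menshov representation spectra}, J. Anal. Math. 84 (2001), 361--393; arXiv:math/0510616.

\bibitem{KO2} G. Kozma and A. Olevski\u{\i}, \emph{Luzin's problem on Fourier convergence and homeomorphisms}, Proc. Steklov Inst. Math. 319 (2022); arXiv:2112.00078.

\bibitem{Ma} J. Marcinkiewicz, \emph{Sur la divergence des polyn\^omes d'interpolation}, Acta Sci. Math. (Szeged) 8 (1937), 131--135.

\bibitem{Me} D. E. Menshov, \emph{Sur la convergence uniforme des s\'eries de Fourier}, Mat. Sb. 11(53) (1942), 67--96.

\bibitem{Na} B. K. Natarajan, \emph{On learning sets and functions}, Machine Learning 4 (1989), 67--97.

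\bibitem{N1} V. V. Novikov, \emph{Adjustment of functions and Lagrange interpolation based on the nodes close to the Legendre nodes}, Izv. Saratov Univ. Math. Mech. Inform. 17:4 (2017), 394--401.

\bibitem{N2} V. V. Novikov, \emph{Function correction and Lagrange--Jacobi type interpolation}, Izv. Saratov Univ. Math. Mech. Inform. 23:1 (2023), 24--35.

\bibitem{Nu} A. R. Nurbekyan, \emph{Bohr's theorem for double trigonometric interpolation polynomials}, Proc. Yerevan State Univ. Phys. Math. Sci. (2014), no.~2, 13--23.

\bibitem{Ol} A. M. Olevski\u{\i}, \emph{Modifications of functions and Fourier series}, Russian Math. Surveys 40:3 (1985), 181--224.

\bibitem{Ru} W. Rudin, \emph{Functional analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Sze} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. 27 (1975), 199--245.

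\bibitem{Zy} A. Zygmund, \emph{Trigonometric series}, 2nd ed., Cambridge Univ. Press, 1959.

\end{thebibliography}

\end{document}
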